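# Ballistic heat transport in harmonic crystals: a formula for the temperature matrix with optimal error at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an infinite harmonic crystal with an arbitrary unit cell and interactions of finite range. The particles start with zero displacements and random velocities, and the initial temperature profile varies over $L$ cells. Kuzkin proposed an approximate formula for the temperature matrix, in which slow terms travel with the group velocities and fast terms oscillate in place. We show that this formula can have an error of order one, even when the dispersion branches do not intersect. We replace it by a formula in which every term travels with the mean of two signed group velocities. For smooth localized or planar profiles, the error of the new formula is proved to be at most $C/L$, at every cell and at every moment of time. The constant is independent of the masses and stiffnesses. Intersecting, multiple, flat and acoustic branches are allowed, and the order $1/L$ is optimal. For the kinetic temperature, and under initial equipartition, the two formulas coincide, so in these cases the original formula is justified with the same error. In the general case we give a necessary and sufficient condition for its validity.

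## 1 Introduction

In sufficiently pure and small crystals, heat is carried by waves that hardly scatter, and the Fourier law fails. This regime is probed, for example, by the transient thermal grating technique [2]. Its basic model is the harmonic crystal with random initial velocities.

Krivtsov [3] derived a continuum description of this model for a chain, and Kuzkin and Krivtsov [4] treated scalar lattices. In paper [1], Kuzkin obtained an approximate formula for the temperature matrix of a crystal with an arbitrary unit cell. His derivation is formal, assumes that the branches do not intersect, and is supported by simulations. It gives no error estimate and no interval of validity in time.

Rigorous results concern mainly the limit $L\to\infty$ with $t/L$ fixed. Dobrushin, Pellegrinotti, Suhov and Triolo [5] studied this limit for chains. Mielke [6] and Harris, Lukkarinen, Teufel and Theil [7] studied it by Wigner transforms. The closest theorem is that of Dudnikova and Spohn [8], who prove convergence of local covariances at fixed $t/L\ne0$, without a rate. They admit more general random data than we do, and they allow crossings. However, they require that the Hessian determinants of the branches do not vanish identically, that no sum or difference of two branches is constant, and that the inverse dynamical matrix is integrable. The last condition excludes unpinned chains and sheets.

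Finer asymptotics are known in one dimension, for the Green function of a chain [9], for a point heat source [10], and for the position distribution of a quantum walk [11]. To our knowledge, no estimate of the temperature matrix that is uniform in time has been published.

The main difficulty lies in the terms that couple two different branches. In the limit theorem of [8] they vanish, and in [1] they stay where they were created. We let them move with the mean of the two velocities. This velocity is familiar from Wigner transport equations [12, 13], where it appears if the off-diagonal elements of the velocity matrix are dropped. Our contribution is the proof that the resulting formula is accurate to order $1/L$ for all times and all crystals. The proof combines a homotopy of phases, in the manner of Moser [14], with subanalytic geometry. The latter was applied to oscillatory integrals, for a different purpose, by Basu, Guo, Zhang and Zorin-Kranich [15].

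Sections 2 and 3 fix the model and recall its exact solution. Section 4 contains the new formula and the error estimates, and section 5 applies them to specific profiles. Section 6 determines when the formula of [1] is valid. Sections 7 and 8 give examples showing that the results are sharp. The main estimate is proved in the Appendix.

## 2 Equations of motion and initial conditions

In this section we describe the class of crystals, following [1].

Unit cells are labelled by $x\in\mathbb Z^d$. Each cell has $N$ degrees of freedom, whose displacements form a column $u(x)$. The equations of motion are
$$
M\ddot u(x)=\sum_{|\alpha|_\infty\le R}C_\alpha u(x+\alpha),\qquad C_{-\alpha}=C_\alpha^{\top},
$$
where $M$ is a positive diagonal matrix and the matrices $C_\alpha$ are real. Our only assumption is stability: the dynamical matrix
$$
\Omega(k)=-\sum_\alpha M^{-1/2}C_\alpha M^{-1/2}e^{ik\cdot\alpha}
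$$
is nonnegative for all $k$. We write $A=\Omega^{1/2}$, and $\int_k$ denotes the mean value over $[-\pi,\pi]^d$. Matrix norms are operator norms unless marked otherwise. *The letters $C$ and $c$ without indices denote positive constants that depend only on $d$, $N$ and $R$.*

Let $\omega_1\le\dots\le\omega_N$ be the eigenvalues of $A(k)$. Let $P_j(k)$ be the orthogonal projector onto the eigenspace of $\omega_j(k)$, divided by the dimension of that eigenspace. Then $f(A)=\sum_jf(\omega_j)P_j$ for any function $f$.

The square root of a nonnegative function with bounded second derivatives is Lipschitz. By the min–max principle, each $\omega_j$ is therefore Lipschitz. The group velocities $v_j=\nabla\omega_j$ exist almost everywhere and are bounded, and $v_i=v_j$ almost everywhere on the set $\{\omega_i=\omega_j\}$.

It is convenient to use $2N$ signed branches $a=(\pm,j)$, with
$$
\lambda_a=\pm\omega_j,\qquad v_a=\pm v_j,\qquad P_a=P_j,\qquad \cos tA=\frac12\sum_ae^{it\lambda_a}P_a .
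$$

Initial displacements are zero. Initial velocities have zero mean and are uncorrelated between different cells. The temperature matrix is defined by
$$
k_BT(x,t)=M^{1/2}\langle\dot u(x,t)\dot u(x,t)^\top\rangle M^{1/2}.
$$
Its initial value is denoted by $T_0(x)$. The kinetic temperature is $N^{-1}\operatorname{tr}T$.

## 3 Exact formula for the temperature matrix

The discrete Fourier transform gives, as in [1],
$$
T(x,t)=\sum_yG(x-y,t)\,T_0(y)\,G(x-y,t)^\top,\qquad G(x,t)=\int_k\cos(tA)\,e^{ik\cdot x}dk. \tag{1}
$$
Since $\cos tA$ is an entire function of $\Omega$, the kernel $G$ decays in $x$ faster than any power.

Formula (1) is linear in $T_0$, and we extend it to complex matrices. For $T_0=Be^{iq\cdot x}$ with $q\in\mathbb R^d$, it gives $T=e^{iq\cdot x}\mathcal K(q,t)B$, where
$$
\mathcal K(q,t)B=\frac14\sum_{a,b}\int_k e^{it[\lambda_a(k+q/2)-\lambda_b(k-q/2)]}\,P_a(k+q/2)\,B\,P_b(k-q/2)\,dk. \tag{2}
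$$

## 4 Approximate formula for the temperature matrix. Error estimates

For each pair of signed branches, put
$$
\varphi_{ab}=\lambda_a-\lambda_b,\qquad V_{ab}=\tfrac12(v_a+v_b).
$$
For a profile $T_0$ defined on $\mathbb R^d$, we propose the approximation
$$
\boxed{\;T^\sharp(x,t)=\frac14\sum_{a,b}\int_k e^{it\varphi_{ab}}\,P_a\,T_0(x+V_{ab}t)\,P_b\,dk.\;} \tag{3}
$$

The terms with $a=b$ describe the slow process. The other terms describe the fast process. Oscillations at frequency $\omega_i-\omega_j$ travel with velocities $\pm(v_i+v_j)/2$, and oscillations at frequency $\omega_i+\omega_j$ travel with velocities $\pm(v_i-v_j)/2$.

For simple eigenvalues, the main formula of [1] is obtained from (3) by setting $V_{ab}=0$ whenever $a\ne b$. We denote it by $T^\flat$. Both formulas contain a single integral over the wave vector.

Our main result is the following.

**Theorem 1.** *Let $L>0$, and let the initial profile have one of two forms.*

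1. *Localized: $T_0(x)=B_0+\theta(x/L)$, where $B_0$ is constant and $\|\theta\|_*:=\|\theta\|_{W^{d+2,1}(\mathbb R^d)}<\infty$.*
2. *Planar: $T_0(x)=\theta(e\cdot x/L)$, where $|e|=1$ and $\|\theta\|_*:=\|\theta'\|_{W^{2,1}(\mathbb R)}<\infty$.*

*Then, for every crystal of section 2,*
$$
\sup_{t\in\mathbb R}\ \sup_{x\in\mathbb Z^d}\|T(x,t)-T^\sharp(x,t)\|\le \frac{C\,\|\theta\|_*}{L}. \tag{4}
$$

Theorem 1 follows from an estimate for single Fourier modes. For $T_0=Be^{iq\cdot x}$, formula (3) gives $T^\sharp=e^{iq\cdot x}\mathcal K^\sharp(q,t)B$, where
$$
\mathcal K^\sharp(q,t)B=\frac14\sum_{a,b}\int_ke^{it(\varphi_{ab}+q\cdot V_{ab})}P_aBP_b\,dk. \tag{5}
$$
With $\mathcal D=\mathcal K-\mathcal K^\sharp$ and $I$ the unit matrix, define
$$
E(q)=\sup_t\sup_{\|B\|\le1}\|\mathcal D(q,t)B\|,\qquad
E_0(q)=\sup_t\Big(\|\mathcal D(q,t)I\|+\sup_{\|B\|\le1}|\operatorname{tr}\mathcal D(q,t)B|\Big).
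$$
Clearly $E\le C$ and $E(0)=0$.

**Theorem 2.**

*(a) For every unit vector $e$ and every $\rho>0$,*
$$\int_\rho^{2\rho}E(\varepsilon e)\,d\varepsilon\le C\rho^2 .$$

*(b) For every $q$, $\;E_0(q)\le C|q|$.*

*(c) For every crystal and every unit vector $e$, there is a constant $C_e$, depending on both, such that $E(\varepsilon e)\le C_e|\varepsilon|$ for all real $\varepsilon$.*

The proof is given in the Appendix.

**Remark.** The phases in (2) and (5) differ by a quantity that grows linearly in $t$. The integrands are therefore not close at large times. Only the integrals are.

**Remark.** The constant in (4) involves neither the gaps between the branches nor their curvatures. The estimate does not deteriorate when a gap closes or a branch becomes flat.

## 5 Specific profiles of initial temperature

In this section we deduce Theorem 1 from Theorem 2 and consider further profiles.

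Suppose that
$$T_0(x)=T_0(0)+\int(e^{iq\cdot x}-1)\,\mu(dq),$$
where $\mu$ is a matrix-valued measure with $\int|q|\,\|\mu\|(dq)<\infty$. We have $|e^{iq\cdot x}-1|\le|q||x|$, the kernel $G$ decays rapidly, and the velocities are bounded. Hence (1) and (3) may be evaluated under the integral sign. The two formulas agree on constant profiles, so
$$
\sup_{x,t}\|T-T^\sharp\|\le\int E(q)\,\|\mu\|(dq). \tag{6}
$$

### 5.1 Localized profile

Write $\theta(X)=\int e^{i\xi\cdot X}\hat\theta(\xi)d\xi$. Then $\|\hat\theta(\xi)\|\le C\|\theta\|_*(1+|\xi|)^{-d-2}$. Theorem 2(a) gives
$$\int_\rho^{2\rho}E(se/L)\,ds\le C\rho^2/L .$$
We use polar coordinates in (6) and sum over $\rho=2^n$, $n\in\mathbb Z$:
$$
\sup_{x,t}\|T-T^\sharp\|\le\int E(\xi/L)\|\hat\theta(\xi)\|d\xi\le\frac{C\|\theta\|_*}{L}\sum_\rho\frac{\rho^{d+1}}{(1+\rho)^{d+2}} .
$$
The series converges, which proves the first case of Theorem 1.

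### 5.2 Thermal contact and other planar profiles

The second case includes the contact of hot and cold half-spaces through a layer of width $L$. Here
$$
\theta(X)=\theta(0)+\int(e^{i\xi X}-1)\frac{\widehat{\theta'}(\xi)}{i\xi}\,d\xi,\qquad
\|\widehat{\theta'}(\xi)\|\le C\|\theta\|_*(1+|\xi|)^{-2}.
$$
The same dyadic summation bounds (6) by $C\|\theta\|_*L^{-1}\sum_\rho\rho(1+\rho)^{-2}$. This completes the deduction of Theorem 1.

### 5.3 Initial equipartition and kinetic temperature

We have $P_iP_j=0$ unless $\omega_i=\omega_j$. If $T_0(x)$ is a scalar multiple of $I$, formula (3) therefore reduces to
$$
T^\sharp=\sum_j\int_kP_j\Big[\tfrac12T_0(x)\cos2\omega_jt+\tfrac14T_0(x+v_jt)+\tfrac14T_0(x-v_jt)\Big]dk. \tag{7}
$$
For the same reason, the traces of (3) and (7) agree for every $T_0$. Formula (7) is the expression that [1] applies to the diatomic chain and to graphene. Theorem 1 proves it, including the case of touching branches, such as the Dirac points of graphene.

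In this situation no smoothness is needed. Let $T_0$ be any square-summable profile on $\mathbb Z^d$, extended to $\mathbb R^d$ by its Fourier integral over $[-\pi,\pi]^d$. Let $e_1,\dots,e_d$ be the coordinate vectors. On the zone we have $|q|^2\le C\sum_n|e^{iq_n}-1|^2$. Theorem 2(b) and Parseval's identity then give
$$
\sup_t\sum_x\big|\operatorname{tr}(T-T^\sharp)(x,t)\big|^2\le C\sum_x\sum_{n=1}^d\|T_0(x+e_n)-T_0(x)\|^2 .
$$
Under initial equipartition the same bound holds for the whole matrix. For a hot ball of radius $L$ with a sharp edge, the error relative to the $\ell^2$ norm of $T_0$ is thus $O(L^{-1/2})$ at all times.

### 5.4 Sinusoidal profile

Let $T_0=B_0+B\sin(2\pi e\cdot x/L)$, as in a thermal grating experiment. By Theorem 2(c), the error of (3) is at most $2\pi C_e\|B\|/L$ at all times. By Theorem 2(b), $C_e$ can be replaced by $C$ for the kinetic temperature. The same holds for the whole matrix if $B$ is a multiple of $I$.

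## 6 When can transport of the fast terms be neglected?

In this section we compare the exact solution with the formula $T^\flat$ of [1]. We assume that the eigenvalues are simple for almost all $k$, so that $T^\flat$ is defined.

Call a crystal *resonant* if, for some $i\ne j$, the sum or the difference of $\omega_i$ and $\omega_j$ is constant on a set of positive measure on which $v_i\ne0$. Constant sums and differences are excluded by condition E5 of [8].

**Theorem 3.** *If the crystal is not resonant, then $\sup_{x,t}\|T-T^\flat\|\to0$ as $L\to\infty$ for every localized profile of Theorem 1. If it is resonant, there is a Gaussian profile on a constant background for which this supremum stays bounded away from zero as $L\to\infty$.*

*Proof.* By Theorem 1, it suffices to study
$$
W=T^\sharp-T^\flat=\frac14\sum_{a\ne b}\int_ke^{it\varphi_{ab}}P_a\big[T_0(x+V_{ab}t)-T_0(x)\big]P_b\,dk. \tag{8}
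$$
Up to a null set, the zone splits into finitely many connected open sets on which all frequencies and projectors are analytic (see section A.1). For each pair $a\ne b$, up to a null set, the zone therefore consists of an open set $U$ where $\nabla\varphi_{ab}\neq0$ and of finitely many sets on which $\varphi_{ab}$ is constant.

We first show that the contribution of $U$ tends to zero uniformly in $x$ and $t$. Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$. For small $q$, the gradient of $\varphi_{ab}+q\cdot V_{ab}$ is bounded away from zero on the support of $\chi$. Integration by parts, together with the trivial estimate, gives
$$
\Big\|\int_k\chi\,\big(e^{it(\varphi_{ab}+q\cdot V_{ab})}-e^{it\varphi_{ab}}\big)P_aBP_b\,dk\Big\|
\le C_\chi\|B\|\min(|t|^{-1},|t||q|)\le C_\chi\|B\||q|^{1/2}.
$$
The integral of $1-\chi$ over $U$ can be made arbitrarily small. Putting $q=\xi/L$ and $B=\hat\theta(\xi)$, we obtain the claim by dominated convergence in $\xi$.

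On the remaining sets, $v_a=v_b=V_{ab}$. If $a$ and $b$ are the two signs of one branch, then $V_{ab}=0$ identically. So in a nonresonant crystal these sets contribute nothing.

In a resonant crystal, $V_{ab}\ne0$ on a part of these sets of positive measure. At each such point, $P_aBP_b\ne0$ for $B=\zeta\zeta^\top$ with a generic real column $\zeta$. Real symmetric matrices have a finite basis. Hence one real symmetric $B$ with $\|B\|\le1$ satisfies $P_aBP_b\neq0$ on a subset of positive measure.

Take $T_0=I+e^{-|x|^2/L^2}B$. Then
$$
\operatorname{Re}\operatorname{tr}\big(BW(0,t)\big)=-\frac14\sum_{a\ne b}\int_k\mathbf 1_{\{\nabla\varphi_{ab}=0\}}\cos(t\varphi_{ab})\big(1-e^{-|V_{ab}|^2t^2/L^2}\big)\|P_aBP_b\|_{HS}^2\,dk+o(1).
$$
Only finitely many values of $\varphi_{ab}$ occur here. By almost periodicity, for large $L$ there is $t\in[L,2L]$ at which all the cosines exceed $1/2$. At that moment the right-hand side is less than a negative number independent of $L$. ∎

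## 7 Example. Monoatomic chain

In this section we show that the order $1/L$ is optimal, even for the kinetic temperature.

For $\omega=2|\sin(k/2)|$, formulas (2) and (5) reduce to Bessel functions:
$$
\mathcal K=\tfrac12J_0\big(4t\sin\tfrac q4\big)+\tfrac12J_0\big(4t\cos\tfrac q4\big),\qquad
\mathcal K^\sharp=\tfrac12J_0(qt)+\tfrac12J_0(4t).
$$
Let $T_0=1+\int\cos(\xi x/L)\,\nu(d\xi)$, where $\nu$ is a probability measure on $[1,2]$. A point mass gives a sinusoidal profile, and a smooth density gives a localized one. Put $q=\xi/L$, and choose $t=L^2+O(1)$ with $4t-\pi/4\in2\pi\mathbb Z$.

The arguments of the first terms are of order $L$ and differ by $O(L^{-1})$. Since $J_0'(z)=O(z^{-1/2})$, these terms differ by $O(L^{-3/2})$. In the second terms we use
$$
J_0(z)=\sqrt{2/(\pi z)}\cos(z-\pi/4)+O(z^{-3/2}),\qquad 4t\cos\tfrac q4=4t-\xi^2/8+O(L^{-2}).
$$
This yields
$$
T(0,t)-T^\sharp(0,t)=-\frac{1}{\sqrt{8\pi}\,L}\int\Big(1-\cos\frac{\xi^2}{8}\Big)\nu(d\xi)+O(L^{-3/2}).
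$$
The integral is positive, so the order in Theorems 1 and 2 cannot be improved. Uncoupled parallel copies of the chain, with a planar profile, give the same conclusion for all $d$ and $N$.

## 8 Example. Two coupled chains

In this section $d=1$, $N=2$, $M=I$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

### 8.1 Accuracy of the formula without transport of fast terms

For an even integer $m\ge0$, let $\Omega=A^2$ with
$$
A=fI+h\sigma_1,\qquad f=4+\cos k,\qquad h=1+\cos^mk .
$$
This crystal has finite range. Its branches $f\pm h$ are positive and never intersect, so it satisfies the assumptions of [1].

Heat one chain and cool the other by taking $T_0=I+e^{-x^2/L^2}\sigma_3$. The projectors are $(I\pm\sigma_1)/2$. At $x=0$ and $t=L$, formula (8) becomes
$$
W=\frac{\sigma_3}{2}\int_k\Big[\cos(2Lh)\big(e^{-f'^2}-1\big)+\cos(2Lf)\big(e^{-h'^2}-1\big)\Big]dk .
$$

For $m=0$ the crystal is resonant, and
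$$W=\tfrac12\sigma_3\cos(4L)\int_k\big(e^{-\sin^2k}-1\big)dk .$$
Thus $T^\flat$ predicts the temperatures of the two chains with an error of order one.

For $m\ge2$ the crystal is not resonant, and we apply the stationary phase method. The points $k=0,\pi$ are nondegenerate in both terms and the amplitudes vanish there, so they contribute $o(L^{-1/2})$. The points $k=\pm\pi/2$ in the first term give
$$
W=-c_mL^{-1/m}\cos\Big(2L+\frac{\pi}{2m}\Big)\sigma_3+o(L^{-1/m}),\qquad c_m>0 .
$$
The convergence in Theorem 3 can therefore be slower than any prescribed power of $L$. An ordinary quadratic minimum of the gap, $m=2$, already gives $L^{-1/2}$. In all these cases formula (3) has error $O(1/L)$.

### 8.2 An exceptional wavelength

We now show that the constant in Theorem 2(c) must depend on the crystal. The mechanism is analogous to the persistent spin helix [16]. For $0<\beta<\pi/4$, take
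$$
A=(3+\cos\beta\cos k)I+\sin\beta\sin k\,\sigma_2 .
$$
The force constants are real, and $R=2$. The branches can be labelled as $\omega_\pm=3+\cos(k\mp\beta)$, with projectors $\Pi_\pm=(I\pm\sigma_2)/2$. Let $B=\sigma_3$ and $q=2\beta$. Only the products $\Pi_\pm B\Pi_\mp$ are nonzero.

In (2), the phase $\omega_+(k+\beta)-\omega_-(k-\beta)$ vanishes identically. Its counterpart in (5) is $2(\sin\beta-\beta\cos\beta)\sin k$, which is not constant. All other phases in both formulas, apart from the negatives of these two, are nonconstant trigonometric polynomials. As $t\to\infty$, we get
$$\mathcal KB\to\tfrac12\Pi_+\sigma_3\Pi_-,\qquad \mathcal K^\sharp B\to0 .$$
So $E(2\beta)\ge1/2$, however small $\beta$ is. A bound for the whole matrix that is uniform over crystals needs some averaging in the wavelength, as in Theorem 2(a).

## 9 Conclusions

Formula (3) gives the temperature matrix of any stable harmonic crystal of finite range, for smooth localized and planar profiles, with error $O(1/L)$. The estimate is uniform in position, time, masses and stiffnesses, and its order is optimal.

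The formula of [1] has the same accuracy for the kinetic temperature and under initial equipartition. When the degrees of freedom are heated unequally, it converges for all smooth localized profiles exactly when the crystal is not resonant. Even then, its rate can be an arbitrarily small power of $1/L$.

Our constants come from finiteness theorems and are not explicit. The estimates control the error relative to the initial perturbation, and not relative to the decaying signal. We have not decided whether, for a fixed crystal with $d\ge2$, the constant $C_e$ is bounded over all directions.

## Appendix A. Proof of Theorem 2

The idea is to integrate along lines parallel to $q$. On most of each line, the difference between the exact and approximate phases can be absorbed by a small displacement of the integration variable. This displacement does not depend on $t$.

### A.1 Facts from subanalytic geometry

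We call a set or function *tame* if it is globally subanalytic. A family $f_p(s)$ is tame if it is tame jointly in $p$ and $s$. We use the following published results.

**(F1)** [17] Semialgebraic functions, and analytic functions restricted to compact boxes, are tame. Tameness is preserved by algebraic operations, composition, inversion, differentiation and definitions by first-order formulas. The domain of a tame function splits into finitely many tame cells on which the function is analytic.

**(F2)** [17] In a tame family of subsets of $\mathbb R$, the number of connected components is bounded. For a tame family $f_p(s)$, there is a tame family of finite sets of bounded cardinality such that, on each complementary interval, $f_p$ is smooth and $f_p'$ is either identically zero or nowhere zero.

**(F3)** Preparation theorem ([18]; see [19, Section 2]). The domain of a tame function $f_p(s)$ splits into finitely many tame pieces, whose fibres over $p$ are points or open intervals. On each piece of the second kind,
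$$
f_p(s)=b_0(p)|s-z(p)|^{\nu_0}\,U\big(b_1(p)|s-z(p)|^{\nu_1},\dots,b_n(p)|s-z(p)|^{\nu_n}\big).
$$
Here $z$ and the $b_l$ are tame, $z(p)$ lies outside the fibre, and the $\nu_l$ are rational. The arguments of $U$ are bounded, and $U$ is analytic and nonzero on the closure of their range.

**(F4)** [20, 19] The volume of a tame family of bounded sets is a polynomial in tame functions of the parameters and in their logarithms. It is therefore definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [21]. In particular, such a function of one variable is $C^2$ near $+\infty$, and is convex or concave there.

In the next two lemmas, the constant $C_*$ depends on the families but not on the values of their parameters.

**Lemma 1.** *For a tame family $f_p(s)$, there is a tame family of finite sets $Z_p$ of bounded cardinality, outside which $f_p$ is smooth and*
$$
|f_p^{(n)}(s)|\le C_*\,|f_p(s)|\operatorname{dist}(s,Z_p)^{-n},\qquad n=1,2 .
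$$

*Proof.* Let $Z_p$ consist of the point fibres, the finite ends of the interval fibres, and the centres $z(p)$ in (F3). The operator $(s-z)\partial_s$ acts on $U(y_1,\dots,y_n)$ as $\sum_l\nu_ly_l\partial_{y_l}$. On the compact closure of the range, the derivatives of $U$ are bounded and $|U|$ is bounded below. Hence $|((s-z)\partial_s)^nf_p|\le C_*|f_p|$ for $n=1,2$. Since $|s-z|\ge\operatorname{dist}(s,Z_p)$, the lemma follows. ∎

The conclusion remains true when $Z_p$ is enlarged.

**Lemma 2.** *Let $\Phi_0,\Phi_1,F$ be tame families of functions on a tame family of bounded open sets $S\subset\mathbb R$. Let $\Phi_0,\Phi_1$ be real and $C^1$, and let $F$ be matrix-valued with $\|F\|\le1$. Suppose that $\Delta=\Phi_1-\Phi_0$ is bounded and satisfies*
$$
|\Delta|\le\delta|\Phi_0'|,\qquad|\Delta'|\le\tfrac12|\Phi_0'|\quad\text{on }S .
$$
*Then, for all real $t$,*
$$\Big\|\int_SF\,(e^{it\Phi_1}-e^{it\Phi_0})\,ds\Big\|\le C_*\delta .$$

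*Proof.* For $0\le\tau\le1$, put $\Phi_\tau=\Phi_0+\tau\Delta$. Define $X_\tau=F\Delta/\Phi_\tau'$ where $\Phi_0'\ne0$. Where $\Phi_0'=0$ we have $\Delta=0$, and we set $X_\tau=0$. Then $\|X_\tau\|\le2\delta$ and
$$
\frac{d}{d\tau}\int_SFe^{it\Phi_\tau}ds=\int_SX_\tau\,\partial_se^{it\Phi_\tau}\,ds .
$$
The family $X_\tau$ is tame and does not involve $t$. By (F2), after removing finitely many points, $S$ splits into a bounded number of intervals on which the real and imaginary parts of its entries are smooth and monotone. Integrate by parts on each interval. The boundary values and the total variation of $X_\tau$ are both at most $C_*\delta$. Integration in $\tau$ completes the proof. ∎

### A.2 Estimate on one line

Fix signed branches $a=(\pm,i)$ and $b=(\pm,j)$, whose signs are independent, and let $q=\varepsilon e$ with $|e|=1$. Consider a line $k=k_0+se$ with $k_0\perp e$. Let $J$ be the interval of those $s$ for which $k\in[-\pi,\pi]^d$.

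Let the parameter $p$ consist of $e$, $k_0$ and *all entries of the matrices* $M^{-1/2}C_\alpha M^{-1/2}$. The ordered frequencies and the matrices $P_j$ are semialgebraic functions of $\Omega$. As functions of $s\in J$, they therefore form tame families determined by $d$, $N$ and $R$. This is why the constants below depend on nothing else.

On the line, put $\varphi=\lambda_a-\lambda_b$ and $\psi=(\lambda_a+\lambda_b)/2$. The phases in (2) and (5) are
$$
\Phi_1=\tfrac12\big[\varphi(s+\tfrac\varepsilon2)+\varphi(s-\tfrac\varepsilon2)\big]+\psi(s+\tfrac\varepsilon2)-\psi(s-\tfrac\varepsilon2),\qquad
\Phi_0=\varphi+\varepsilon\psi' .
$$
The second identity holds almost everywhere on almost every line, which is sufficient. For $\|B\|\le1$, define
$$
H=\int_J\Big[e^{it\Phi_1}P_a(s+\tfrac\varepsilon2)BP_b(s-\tfrac\varepsilon2)-e^{it\Phi_0}P_a(s)BP_b(s)\Big]ds .
$$

**Proposition.** *There is a tame family of sets $Y_p\subset\mathbb R$, each with at most $C$ elements and independent of $\varepsilon$, $t$ and $B$, such that*
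$$
\|H\|\le C|\varepsilon|\,\eta^{-1/2},\qquad \eta=\min\Big(1,\ \min_{y\in Y_p}|1+\varepsilon y|\Big). \tag{9}
$$
*Moreover, $|\operatorname{tr}H|\le C|\varepsilon|$, and $\|H\|\le C|\varepsilon|$ if $B=I$.*

*Proof.* We may assume that $\varepsilon\ne0$. For (9) we may also assume that $\eta>0$.

*Step 1. The exceptional sets.* By (F2) and Lemma 1, choose a tame family of sets $Z$ with at most $C$ elements, containing the ends of $J$, with the following properties on each interval $\Lambda$ of $J\setminus Z$.

- The functions $\varphi$ and $\psi$ are smooth, and Lemma 1 holds for $\varphi'$ and $\psi''$ with the distance $r(s)=\operatorname{dist}(s,Z)$.
- The real and imaginary parts of the entries of $P_a$ and $P_b$ are monotone.
- The difference $\omega_i-\omega_j$ is identically zero or nowhere zero.
- The derivative $\varphi'$ is identically zero or nowhere zero. In the second case, $g=\psi''/\varphi'$ is constant or has a nowhere vanishing derivative.

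Build $Y_p$ as follows. If $g$ is constant on $\Lambda$, include its value. If $g$ is strictly monotone on $\Lambda$, let $\zeta:g(\Lambda)\to\Lambda$ be its inverse. Include the finite ends of $g(\Lambda)$. Include also the sets supplied by Lemma 1 for the two functions $\zeta-z$, where $z$ is an end of $\Lambda$. All these families are tame, and $Y_p$ has at most $C$ elements. By construction,
$$
|\zeta'(y)|\le \frac{C\,|\zeta(y)-z|}{\operatorname{dist}(y,Y_p)} . \tag{10}
$$

On each interval where $g$ is strictly monotone, $1+\varepsilon g$ has at most one zero. Add these zeros to $Z$, and let $r_\varepsilon(s)\le r(s)$ be the distance to the enlarged set.

*Step 2. Lower bound for the derivative of the phase.* Put $w=|\varphi'|+|\varepsilon\psi''|$. We claim that
$$
|\Phi_0'|=|\varphi'+\varepsilon\psi''|\ge c\,\eta\,\frac{r_\varepsilon}{r}\,w . \tag{11}
$$
This is obvious where $\varphi'\equiv0$. Elsewhere,
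$$|\Phi_0'|/w=|1+\varepsilon g|/(1+|\varepsilon g|).$$
If $|1+\varepsilon g(s)|\ge\eta/2$, this ratio is at least $\eta/5$. That covers the intervals on which $g$ is constant.

Suppose now that $\kappa:=|1+\varepsilon g(s)|<\eta/2$. The segment joining $g(s)$ to $-1/\varepsilon$ has length $\kappa/|\varepsilon|$. On it $|1+\varepsilon y|<\eta/2$, whereas $|1+\varepsilon y|\ge\eta$ on $Y_p$. Its distance from $Y_p$ is therefore at least $\eta/(2|\varepsilon|)$. In particular, it contains no end of $g(\Lambda)$, and so lies inside $g(\Lambda)$. Thus $s_0=\zeta(-1/\varepsilon)$ is one of the added zeros.

Let $z$ be the end of $\Lambda$ nearest to $s$, so that $|s-z|=r$. Integrating (10) along the segment gives
$$
\Big|\log\frac{|s_0-z|}{|s-z|}\Big|\le\frac{C\kappa}{\eta}\le C .
$$
The points $s$ and $s_0$ lie on the same side of $z$. Hence
$$r_\varepsilon\le|s-s_0|\le Cr\kappa/\eta .$$
Since $1+|\varepsilon g(s)|\le3$, inequality (11) follows.

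*Step 3. Upper bound for the difference of the phases.* Let $r(s)\ge|\varepsilon|$. By Lemma 1 and Gronwall's inequality, the values of $|\varphi'|$ and $|\psi''|$ on $[s-r/2,s+r/2]$ are at most $C$ times their values at $s$. For $\Delta=\Phi_1-\Phi_0$, Taylor's formula gives
$$
|\Delta|\le C\big(\varepsilon^2\max|\varphi''|+|\varepsilon|^3\max|\psi'''|\big),\qquad
|\Delta'|\le C\big(\varepsilon^2\max|\varphi'''|+|\varepsilon|^3\max|\psi''''|\big),
$$
with the maxima taken over that segment. Applying Lemma 1 again, we get
$$|\Delta|\le C\varepsilon^2w/r,\qquad |\Delta'|\le C\varepsilon^2w/r^2 .$$
Together with (11) and $r_\varepsilon\le r$, this yields
$$
|\Delta|\le\frac{C\varepsilon^2}{\eta\,r_\varepsilon}|\Phi_0'|,\qquad
|\Delta'|\le\frac{C\varepsilon^2}{\eta\,r_\varepsilon^2}|\Phi_0'| . \tag{12}
$$

*Step 4. Comparison of the integrals.* Fix $K\ge1$ with $K^2\ge2C$, where $C$ is the constant in (12). Put
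$$
\delta=K|\varepsilon|\eta^{-1/2},\qquad S=\{s\in J:\ r_\varepsilon(s)>\delta\}.
$$
The set $J\setminus S$ has length at most $C\delta$, so it contributes at most $C\delta$ to $\|H\|$.

For $s\in S$, the points $s\pm\varepsilon/2$ lie in the same interval $\Lambda$ as $s$. The entries of $P_a$ and $P_b$ are bounded and have monotone real and imaginary parts there. Replacing $P_a(s+\varepsilon/2)BP_b(s-\varepsilon/2)$ by $F=P_a(s)BP_b(s)$ therefore changes the integral over $S$ by at most $C|\varepsilon|$.

By (12), the hypotheses of Lemma 2 hold on $S$, with $p$, $\varepsilon$ and $B$ as parameters. The remaining integral is at most $C\delta$ in norm. This proves (9).

*Step 5. The trace and the case $B=I$.* The amplitudes $\operatorname{tr}(P_aBP_b)$ and $P_aP_b$ vanish on the intervals where $\omega_i\ne\omega_j$. On the other intervals $\lambda_b=\pm\lambda_a$, so $\varphi\equiv0$ or $\psi\equiv0$, and $|\Phi_0'|=w$. There (11) holds with $1$ in place of $\eta$ and $r$ in place of $r_\varepsilon$. Repeat steps 3 and 4 with these replacements, applying Lemma 2 only on the latter intervals. This gives the bound $C|\varepsilon|$. ∎

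### A.3 Integration over the lines

Integrate over $k_0\perp e$ with $|k_0|\le\pi\sqrt d$, and sum over $a$ and $b$. For $d=1$ there is only one line. The last statement of the Proposition gives Theorem 2(b).

For a fixed crystal and direction, list the elements of all the sets $Y_p$ as tame functions $y_1(k_0),\dots,y_n(k_0)$, padding the list with zeros. Here $n\le C$. Estimate (9) gives
$$
E(\varepsilon e)\le C|\varepsilon|\Big(1+\sum_{l=1}^n\int|1+\varepsilon y_l(k_0)|^{-1/2}\,dk_0\Big). \tag{13}
$$

*Proof of (a).* For every real $y$,
$$
\int_\rho^{2\rho}|1+\varepsilon y|^{-1/2}d\varepsilon\le4\sqrt2\,\rho .
$$
Indeed, if $|y|\le1/(4\rho)$, the integrand is at most $\sqrt2$. Otherwise, the substitution $\varepsilon\mapsto1+\varepsilon y$ bounds the integral by $2\sqrt2\,(\rho/|y|)^{1/2}\le4\sqrt2\,\rho$. Integrating (13) in $\varepsilon$ and using Tonelli's theorem proves (a).

*Proof of (c).* Replacing $e$ by $-e$ if necessary, we may take $\varepsilon>0$. Fix $l$, and let $Q(z)$ be the measure of the set $\{k_0:\ y_l(k_0)<-z\}$. This function is bounded and nonincreasing.

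By (F4), $Q$ is $C^2$ and is convex or concave on some half-line $z\ge z_0>0$. A bounded, nonincreasing, concave function on a half-line is constant, so $Q$ is convex there. For $z\ge2z_0$, it follows that
$$
|Q'(z)|\le\frac{2\,\big(Q(z/2)-Q(z)\big)}{z}\le\frac Cz .
$$
Let $\varepsilon\le1/(4z_0)$. Separating the set where $|1+\varepsilon y_l|\ge1/2$, we obtain
$$
\int|1+\varepsilon y_l|^{-1/2}dk_0\le C+C\int_{1/(2\varepsilon)}^{3/(2\varepsilon)}|1-\varepsilon z|^{-1/2}\,\frac{dz}{z}\le C .
$$
By (13), $E(\varepsilon e)\le C\varepsilon$ for all $\varepsilon$ below a threshold that depends on the crystal and on $e$. Above the threshold we use $E\le C$. This proves (c). ∎
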